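\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
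\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title[Secant sheaves and secant varieties of scrolls]{Schur functors of secant sheaves and secant varieties of scrolls over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the cohomology of all tensor products and Schur functors of secant sheaves on the symmetric product $C_{k+1}$ of a curve of genus $g$, for line bundles of degree at least $2g+2k$. This bound is optimal in every positive genus, and the dimensions are given by a closed formula. The result allows twists and vector bundles of higher rank. We deduce the projective normality of secant varieties of scrolls over curves under an explicit degree condition, and determine their tangent cones and Hilbert series. This extends the two main theorems of a recent paper of Ein, Niu and Park.
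\end{abstract}

\maketitle

\section{Introduction}

\noindent All varieties are defined over an algebraically closed field $\Bbbk$ of characteristic zero. Fix a nonsingular projective curve $C$ of genus $g$ and an integer $k\geq 0$. A vector bundle $V$ on $C$ determines the \emph{secant sheaf} $E_{k+1,V}$ on the symmetric product $C_{k+1}$, whose fiber at $\xi$ is $H^0(V|_\xi)$. When $V$ is positive enough, $\nP(E_{k+1,V})$ maps onto the \emph{$k$-th secant variety}
$$
\Sigma_k(V)\subseteq \nP H^0(V)
$$
of the scroll $\nP(V)$. The case of a line bundle $L$ with $\deg L\geq 2g+2k+1$ has been studied by Ein, Niu and Park. They proved in \cite{ENP1} that $\Sigma_k(L)$ is projectively normal. In \cite[Theorems 3.2, 4.2 and 4.4]{ENP2} they found its tangent cones, showed that
\begin{equation}\label{eq:ENP}
H^i(C_{k+1},S^\ell E_{k+1,L})\cong \wedge^iH^1(\sO_C)\otimes H^0(C_{k+1-i},S^\ell E_{k+1-i,L}),
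\end{equation}
and gave a recursion for the dimensions. Exterior powers are treated in \cite[Theorem 4.9]{ENP2}, and the sections of the first $k+1$ tensor powers are given by a theorem of Danila (see \cite[Section 3]{ENP1}). For $k\leq 2$, Choi and Park \cite{CP} extended (\ref{eq:ENP}) to varieties of any dimension. Like the results on normality in \cite{CLPS}, their work concerns sufficiently positive embeddings, which excludes scrolls.

\medskip

Our first result extends (\ref{eq:ENP}) to all Schur functors, in a range of degrees that is best possible. Call a vector bundle \emph{$d$-positive} if it is an iterated extension of line bundles of degree at least $d$. For a line bundle $M$ on $C$, let $T_n(M)$ be the descent of $M^{\boxtimes n}$ to $C_n$. Suppose that $V$ is $d$-positive, where
\begin{equation}\label{eq:hyp}
d\geq 2g+2k\quad\text{and}\quad d+\deg M\geq 2g+2k-1.
\end{equation}
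We prove that, for every partition $\lambda$,
$$
H^i\big(C_{k+1},S^\lambda E_{k+1,V}\otimes T_{k+1}(M)\big)\cong \wedge^iH^1(M)\otimes H^0\big(C_{k+1-i},S^\lambda E_{k+1-i,V}\otimes T_{k+1-i}(M)\big).
$$
The same holds for tensor products of secant sheaves of different bundles. If $d\geq 2g+2k+1$, then all sections of $S^\lambda E_{k+1,V}$ come from $S^\lambda H^0(V)$ (see Theorem \ref{thm:main} and Corollary \ref{cor:schur}). The dimensions are the coefficients of an explicit generating function (see Theorem \ref{thm:series}). In particular, the recursion of \cite{ENP2} is replaced by a closed formula (see Example \ref{ex:hilbert}), and we obtain a universal series that was left undetermined by Oprea and Sinha \cite{OS} (see Remark \ref{rem:quot}).

\medskip

Our second result carries the description of tangent cones from curves to scrolls of any dimension, with no loss in the degree bound. If $V$ is $(2g+2k+1)$-positive, then $\Sigma_k(V)$ is projectively normal (see Corollary \ref{cor:normal}). A point $x\in\Sigma_m(V)\setminus\Sigma_{m-1}(V)$ determines a divisor $\xi\in C_{m+1}$ and an elementary transformation $V_x\subseteq V$ along $\xi$. We show that the tangent cone to $\Sigma_k(V)$ at $x$ is, as a scheme, a cone over $\Sigma_{k-m-1}(V_x(-\xi))$ (see Theorem \ref{thm:cone}). The hypothesis holds for all bundles of minimal slope greater than $3g+2k$. We do not know whether minimal slope greater than $2g+2k$ suffices (see Remark \ref{rem:slope}).

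\medskip

In \cite{ENP2}, the cohomology is deduced from the geometry of secant varieties. We go in the opposite direction, and use no vanishing theorem from \cite{ENP1,ENP2}. A tensor product of $\ell$ secant sheaves is first transferred to $C^\ell$ through an incidence scheme. This is the analogue for curves of Haiman's polygraphs \cite{Haiman}, which Scala \cite{Scala} applied to tautological bundles on surfaces. We then pass to larger symmetric products $C_N$, where Clifford's theorem gives the required vanishing by a dimension count. Dimension estimates for special divisors have been used in a similar spirit for Koszul cohomology by Aprodu--Sernesi \cite{AS} and Agostini \cite{Agostini}.

\medskip

Appendix \ref{sec:sharp} shows that the bound $2g+2k$ cannot be lowered. On every curve of positive genus and gonality at most $k+1$, formula (\ref{eq:ENP}) fails for some line bundle of degree $2g+2k-1$. If $k\geq g\geq 1$, it fails for all of them. The bound $2g+2k+1$ for normality is already optimal in rank one, by the examples in \cite[Section 1]{ENP1}.

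\section{Symmetric products and secant varieties of scrolls}\label{sec:prelim}

\noindent This section fixes notation and proves two elementary lemmas. Projective bundles parametrize one-dimensional quotients. We write $\sD\subseteq C_n\times C$ for the universal divisor, and regard $C_0$ as a point.

\begin{definition}
The \emph{secant sheaf} of a vector bundle $V$ on $C$ is $E_{n,V}:=\pr_{1,*}(\pr_2^*V|_{\sD})$. For a line bundle $M$, we let $T_n(M)$ be the line bundle on $C_n$ obtained from $M^{\boxtimes n}$ by taking $\mf S_n$-invariants.
\end{definition}

\begin{definition}
A vector bundle on $C$ is \emph{$d$-positive} if it has a filtration whose successive quotients are line bundles of degree at least $d$.
\end{definition}

If $V$ is $d$-positive, then
\begin{equation}\label{eq:nonspecial}
H^1(V(-\eta))=0\quad\text{whenever }\deg\eta\leq d-2g+1.
\end{equation}
A vector bundle containing a $d$-positive subsheaf of full rank is $d$-positive, as one sees by saturating the filtration.

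Suppose that $V$ is $(2g+k)$-positive. Then $H^0(V)$ generates $E_{k+1,V}$, so there is a morphism
$$
\beta_k\colon B^k(V):=\nP(E_{k+1,V})\longrightarrow \nP H^0(V).
$$
The fiber of $B^k(V)$ over a reduced divisor maps onto the span of $k+1$ rulings of the scroll. Hence the image of $\beta_k$ is the $k$-th secant variety $\Sigma_k(V)$. We put $\Sigma_m(V)=\emptyset$ for $m<0$.

\begin{lemma}\label{lem:dim}
Let $V$ be $d$-positive with $e:=d-2g+2>0$. Then the closed set
$$
Y_N(V):=\{\xi\in C_N\mid H^1(V(-\xi))\neq 0\}
$$
is empty for $N<e$, and in general $\dim Y_N(V)\leq \max\{2N-e-g,\ N-e/2\}$.
\end{lemma}

\begin{proof}
The first assertion is (\ref{eq:nonspecial}). The set $Y_N(V)$ is covered by the corresponding sets for the quotients of the filtration, and the bound decreases with $e$. So we may assume that $V=\omega_C\otimes\Lambda$ for a line bundle $\Lambda$ of degree $e$. By Serre duality, $Y_N(V)$ is the union of the linear systems $|\Lambda(z)|$ with $z\in C_{N-e}$.

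Put $P:=\omega_C\otimes\Lambda^{-1}$ and $A_t:=\{z\in C_{N-e}\mid h^0(P(-z))=t\}$. For $z\in A_t$ we have $\dim|\Lambda(z)|=N-g+t$. Thus $A_0$ contributes a set of dimension at most $2N-e-g$. Suppose that $t\geq 1$ and $A_t\neq\emptyset$. The pairs $(z,D)$ with $z\leq D\in|P|$ form a set that is finite over $|P|$, so $\dim A_t+t-1\leq h^0(P)-1$. Hence $A_t$ contributes a set of dimension at most $N-g+h^0(P)$. Since $0\leq\deg P\leq 2g-2$, Clifford's inequality gives $h^0(P)\leq g-e/2$.
\end{proof}

By a \emph{two-term complex} we mean a complex $K=[K^0\to K^1]$ of vector bundles in degrees $0$ and $1$. Its symmetric power $S^nK:=(K^{\otimes n})^{\mf S_n}$ has the term $S^{n-m}K^0\otimes\wedge^mK^1$ in degree $m$. In characteristic zero, the isomorphism class of $S^nK$ in the derived category depends only on that of $K$. An exact sequence of two-term complexes
\begin{equation}\label{eq:KK}
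0\longrightarrow K'\longrightarrow K\longrightarrow H\otimes\sO[-1]\longrightarrow 0,
\end{equation}
where $H$ is a vector space, induces an increasing filtration of $S^nK$ with graded pieces
\begin{equation}\label{eq:filt}
F_i/F_{i-1}=\wedge^iH\otimes S^{n-i}K'[-i]\qquad(0\leq i\leq n).
\end{equation}
We write $H^p$ also for hypercohomology.

\begin{lemma}\label{lem:shift}
Consider a sequence (\ref{eq:KK}) on a projective variety $X$, with $h:=\dim H$, and a vector bundle $\bV$ on $X$. If $H^p(S^mK'\otimes\bV)\neq 0$, then
$$
H^{p+h+2b}(S^{m+h+b}K\otimes\bV)\neq 0\quad\text{for some }b\geq 0.
$$
\end{lemma}

\begin{proof}
A complete flag in $H$ reduces us to the case $h=1$. Then (\ref{eq:filt}) gives exact sequences
$$
H^{p+1+2b}(S^{m+1+b}K\otimes\bV)\longrightarrow H^{p+2b}(S^{m+b}K'\otimes\bV)\longrightarrow H^{p+2b+2}(S^{m+b+1}K'\otimes\bV).
$$
If the group on the left vanishes for all $b\geq0$, then $H^p(S^mK'\otimes\bV)$ injects into $H^{p+2b}(S^{m+b}K'\otimes\bV)$ for all $b$. The latter is zero once $p+2b>m+b+\dim X$.
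\end{proof}

\section{Cohomology of tensor products of secant sheaves}\label{sec:cohomology}

\noindent Here we prove the cohomological results and compute the dimensions. Fix a line bundle $M$ and vector bundles $V_1,\ldots,V_\ell$ on $C$, where $\ell\geq 0$. Put
$$
X:=C^\ell,\qquad \bV:=V_1\boxtimes\cdots\boxtimes V_\ell,\qquad h:=h^1(M).
$$
Let $\sD_a\subseteq C_n\times X$ be the pullback of $\sD$ by the $a$-th coordinate of $X$. Consider the scheme
$$
Z_n:=\sD_1\cap\cdots\cap\sD_\ell
$$
and its projection $\rho_n\colon Z_n\to X$. It is the $\ell$-fold fiber product of $\sD$ over $C_n$, hence finite and flat over $C_n$, and
\begin{equation}\label{eq:transfer}
H^i\big(C_n,E_{n,V_1}\otimes\cdots\otimes E_{n,V_\ell}\otimes T_n(M)\big)=H^i\big(X,R\rho_{n,*}T_n(M)\otimes\bV\big).
\end{equation}
Here and below we suppress pullbacks by projections. Set $\sQ_n:=\rho_{n,*}T_n(M)$, and $\sQ_n:=0$ for $n<0$.

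\medskip

We need an explicit model for $R\rho_{n,*}T_n(M)$. For $I\subseteq\{1,\ldots,\ell\}$, let $D_I\subseteq C\times X$ be the divisor whose fiber over $(y_1,\ldots,y_\ell)$ is $\sum_{a\in I}y_a$, and let $\pr\colon C\times X\to X$ be the projection. Choose an effective divisor $\Gamma$ on $C$ with $\deg M(\Gamma)\geq 2g-1+\ell$. Then
\begin{equation}\label{eq:res}
M(\Gamma-D_I)\longrightarrow M(\Gamma-D_I)|_{\Gamma\times X}
\end{equation}
is a resolution of $M(-D_I)$ by $\pr_*$-acyclic sheaves that are flat over $X$. Its direct image $K_I$ is a two-term complex representing $R\pr_*M(-D_I)$. For $I'\subseteq I$ there are compatible maps $K_I\to K_{I'}$.

Form the external product of $n$ copies of (\ref{eq:res}) on $C^n\times X$, push it to $C_n\times X$, and take $\mf S_n$-invariants. The result is a resolution of $T_n(M)(-\sum_{a\in I}\sD_a)$, functorial in $I$. By the K\"unneth formula, its terms have no higher direct images on $X$, and its direct image is $S^nK_I$. Since $Z_n$ has codimension $\ell$, the sheaf $T_n(M)|_{Z_n}$ has a Koszul resolution with $T_n(M)(-\sum_{a\in I}\sD_a)$ in degree $-|I|$. Therefore
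$$
R\rho_{n,*}T_n(M)\cong G_n:=\operatorname{Tot}\Big(\cdots\to\bigoplus_{|I|=2}S^nK_I\to\bigoplus_{|I|=1}S^nK_I\to S^nK_\emptyset\Big).
$$

The composition $K_I\to K_\emptyset\to H^1(M)\otimes\sO_X[-1]$ is surjective, because $R^1\pr_*M(-D_I)\to R^1\pr_*M$ is. Let $K_I'$ be its kernel, and let $G_n'\subseteq G_n$ be the total complex formed from the $S^nK_I'$. We have $K'_\emptyset\cong H^0(M)\otimes\sO_X$ in the derived category. The maps $K_I'\to K_\emptyset'$ and $K_I\to K_\emptyset$ have the same cone, namely the vector bundle $\sE_I:=\pr_*(M|_{D_I})$ of rank $|I|$. Hence
\begin{equation}\label{eq:Kprime}
K_I'\cong\big[H^0(M)\otimes\sO_X\longrightarrow\sE_I\big]
\end{equation}
in the derived category.

\begin{proposition}\label{prop:direct}
For every line bundle $M$ and all $n,i\geq0$, there are $\mf S_\ell$-equivariant isomorphisms
$$
G_n'\cong\sQ_n\qquad\text{and}\qquad R^i\rho_{n,*}T_n(M)\cong\wedge^iH^1(M)\otimes\sQ_{n-i}.
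$$
When $M=\sO_C$, the restriction map $H^i(\sO_{C_n})\otimes\sO_X\to R^i\rho_{n,*}\sO_{Z_n}$ corresponds to the natural map $\sO_X\to\sQ_{n-i}$ tensored with $\wedge^iH^1(\sO_C)$, for $i\leq n$.
\end{proposition}

\begin{proof}
By (\ref{eq:Kprime}), the complex $S^nK_I'$ has no cohomology sheaves in degrees above $|I|$. So $G_n'$ has none in positive degrees. By (\ref{eq:filt}), $G_n$ has an increasing filtration with $F_0=G_n'$ and
$$
F_i/F_{i-1}=\wedge^iH^1(M)\otimes G'_{n-i}[-i].
$$
By induction on $n$, the cohomology sheaves of $G_n/G_n'$ lie in positive degrees. Thus $G_n'$ and $G_n$ have the same cohomology sheaves in degrees $\leq 0$, and this gives $G_n'\cong\sQ_n$.

Now each $F_i/F_{i-1}$ is concentrated in degree $i$. So $F_{i-1}$ is concentrated in degrees $<i$, and $G_n/F_i$ in degrees $>i$. It follows that $G_n$, $F_i$ and $F_i/F_{i-1}$ have the same $i$-th cohomology sheaf, which is the second isomorphism. All of these constructions are equivariant. The last assertion holds because restriction is induced by the inclusion $S^nK_\emptyset\subseteq G_n$, which respects the filtrations.
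\end{proof}

Positivity enters through the next estimate.

\begin{lemma}\label{lem:bound}
Assume that $V_1,\ldots,V_\ell$ are $d$-positive with $e:=d-2g+2>0$, and let $j:=|I|$. If $H^p(X,S^mK_I'\otimes\bV)\neq0$, then
$$
p\leq\max\{m,\ \ j+2m+h-g-e,\ \ j+m-e/2\}.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:shift}, there is $b\geq 0$ such that $H^q(X,S^NK_I\otimes\bV)\neq0$ for
$$
N:=m+h+b,\qquad q:=p+h+2b.
$$
This group is the $q$-th cohomology of $(T_N(M)\boxtimes\bV)(-\sum_{a\in I}\sD_a)$ on $C_N\times X$. We compute it by projecting to $C_N$. Put $\sR_a:=R\pr_{1,*}(V_a(-\sD))$. As $H^1(V_a)=0$, the K\"unneth formula gives
\begin{equation}\label{eq:swap}
H^q(X,S^NK_I\otimes\bV)=H^q\Big(C_N,T_N(M)\otimes\bigotimes_{a\in I}\sR_a\Big)\otimes\bigotimes_{a\notin I}H^0(V_a),
\end{equation}
where the tensor product of the $\sR_a$ is derived. Each $\sR_a$ is represented by a two-term complex, and away from $Y_N(V_a)$ it is a vector bundle in degree $0$. So the cohomology sheaves of $\bigotimes_{a\in I}\sR_a$ lie in degrees $0,\ldots,j$, and those of positive degree are supported on $\bigcup_aY_N(V_a)$. Lemma \ref{lem:dim} now yields
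$$
q\leq\max\{N,\ \ j+2N-e-g,\ \ j+N-e/2\}.
$$
Equivalently, $p\leq\max\{m-b,\ j+2m+h-g-e,\ j+m-b-e/2\}$.
\end{proof}

\begin{lemma}\label{lem:vanishing}
Assume that $V_1,\ldots,V_\ell$ are $d$-positive and that (\ref{eq:hyp}) holds. Then $H^p(X,\sQ_n\otimes\bV)=0$ for $p>0$ and $0\leq n\leq k+1$.
\end{lemma}

\begin{proof}
We have $h\leq g$ if $\deg M\geq-1$, and $h=g-1-\deg M$ otherwise. So (\ref{eq:hyp}) implies that $e=d-2g+2$ satisfies $e\geq 2n$ and $e\geq 2n+h-g$. Fix $I$, and put $j:=|I|$ and $c:=\max\{0,j-n\}$. For $m\leq n$, Lemma \ref{lem:bound} gives
\begin{equation}\label{eq:bound}
H^p(X,S^mK_I'\otimes\bV)=0\quad\text{for }p>m+c.
\end{equation}
We claim that
\begin{equation}\label{eq:wedge}
H^p(X,\wedge^m\sE_I\otimes\bV)=0\quad\text{for }p>c\text{ and }m\leq n.
\end{equation}
By (\ref{eq:Kprime}), there is an exact triangle $\wedge^m\sE_I[-m]\to S^mK_I'\to A$, where $A$ has the term $S^{m-t}H^0(M)\otimes\wedge^t\sE_I$ in degree $t$ for $0\leq t<m$. By induction on $m$, we have $H^p(A\otimes\bV)=0$ for $p>m-1+c$. Together with (\ref{eq:bound}), this proves (\ref{eq:wedge}).

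By Proposition \ref{prop:direct} and (\ref{eq:Kprime}), $\sQ_n$ is an iterated extension in the derived category of the objects
$$
S^{n-m}H^0(M)\otimes\wedge^m\sE_I[j-m],\qquad m\leq\min\{n,j\},
$$
as $I$ varies. Since $j-m\geq c$, the lemma follows from (\ref{eq:wedge}).
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $V_1,\ldots,V_\ell$ be $d$-positive vector bundles and $M$ a line bundle on $C$.
\begin{enumerate}
\item If $d\geq 2g+2k$ and $d+\deg M\geq 2g+2k-1$, then for $0\leq i\leq k+1$,
\begin{multline*}
H^i\Big(C_{k+1},\bigotimes_{a=1}^\ell E_{k+1,V_a}\otimes T_{k+1}(M)\Big)\\
\cong\wedge^iH^1(M)\otimes H^0\Big(C_{k+1-i},\bigotimes_{a=1}^\ell E_{k+1-i,V_a}\otimes T_{k+1-i}(M)\Big),
\end{multline*}
compatibly with permutations of the factors.
\item If $d\geq 2g+2k+1$, then the natural map
$$
H^0(V_1)\otimes\cdots\otimes H^0(V_\ell)\longrightarrow H^0(C_{k+1},E_{k+1,V_1}\otimes\cdots\otimes E_{k+1,V_\ell})
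$$
is surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $n:=k+1$. By Proposition \ref{prop:direct}, the Leray spectral sequence for (\ref{eq:transfer}) has
$$
E_2^{p,i}=\wedge^iH^1(M)\otimes H^p(X,\sQ_{n-i}\otimes\bV).
$$
These terms vanish for $p>0$ by Lemma \ref{lem:vanishing}. This gives (1).

For (2), take $M=\sO_C$. If $j=|I|\geq1$, then $\sO(-D_I)$ has no sections on the fibers of $\pr$. Hence
\begin{equation}\label{eq:H}
K_I\cong\sH_I[-1]\quad\text{and}\quad K_I'\cong\sH_I'[-1],
\end{equation}
where $\sH_I$ is a vector bundle of rank $g+j-1$ and $\sH_I':=\ker(\sH_I\to H^1(\sO_C)\otimes\sO_X)$ has rank $j-1$. In particular, $S^nK_I'\cong\wedge^n\sH_I'[-n]$ is zero for $1\leq j\leq n$. So the cone of the natural map $\sO_X\cong S^nK'_\emptyset\to\sQ_n$ is an iterated extension of the $S^nK_I'[j]$ with $j\geq n+1$. As $h=g$ and $e\geq 2n+1$, Lemma \ref{lem:bound} gives $H^j(X,S^nK_I'\otimes\bV)=0$ for these $I$. Therefore $H^0(X,\bV)\to H^0(X,\sQ_n\otimes\bV)$ is surjective.
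\end{proof}

\begin{corollary}\label{cor:schur}
Let $V$ be $d$-positive and let $\lambda$ be a partition. If (\ref{eq:hyp}) holds, then for $0\leq i\leq k+1$,
$$
H^i\big(S^\lambda E_{k+1,V}\otimes T_{k+1}(M)\big)\cong \wedge^iH^1(M)\otimes H^0\big(S^\lambda E_{k+1-i,V}\otimes T_{k+1-i}(M)\big).
$$
If $d\geq 2g+2k+1$, then $S^\lambda H^0(V)\to H^0(S^\lambda E_{k+1,V})$ is surjective.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $\ell=|\lambda|$ and all $V_a=V$, and pass to the multiplicity space of the irreducible $\mf S_\ell$-module indexed by $\lambda$.
\end{proof}

\begin{corollary}\label{cor:normal}
Let $V$ be a $(2g+2k)$-positive vector bundle. Then
$$
R^i\beta_{k,*}\sO_{B^k(V)}\cong\wedge^iH^1(\sO_C)\otimes\sO_{\Sigma_{k-i}(V)}\quad\text{for all }i\geq1.
$$
If $V$ is $(2g+2k+1)$-positive, then the homogeneous coordinate ring of $\Sigma_k(V)$ is
$$
R_k(V):=\bigoplus_{\ell\geq0}H^0(C_{k+1},S^\ell E_{k+1,V}).
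$$
In particular, $\Sigma_k(V)$ is then normal and projectively normal.
\end{corollary}

\begin{proof}
The ring $R_k(V)$ is the section ring of $\sO(1)$ on the nonsingular variety $B^k(V)$, so it is normal. The kernel of $\Sym H^0(V)\to R_k(V)$ is the ideal of $\Sigma_k(V)$. Thus the assertions on $\Sigma_k(V)$ follow from Corollary \ref{cor:schur}.

Now let $V$ be $(2g+2k)$-positive and $1\leq i\leq k$. What we have just proved applies to $\Sigma_{k-i}(V)$. By the last assertion of Proposition \ref{prop:direct}, the cup product
$$
H^i(\sO_{C_{k+1}})\otimes\Sym H^0(V)\longrightarrow\bigoplus_{\ell\geq0}H^i(B^k(V),\sO(\ell))
$$
is identified with the surjection $\Sym H^0(V)\to R_{k-i}(V)$ tensored with $\wedge^iH^1(\sO_C)$. This determines the graded module on the right, whose associated sheaf is $R^i\beta_{k,*}\sO_{B^k(V)}$. For $i\geq k+1$ the module vanishes in positive degrees.
\end{proof}

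We turn to the dimensions. Let $L_1,\ldots,L_r$ be line bundles of degrees $d_1,\ldots,d_r$. Define power series in $w,y_1,\ldots,y_r$ by
$$
\varphi:=\prod_{a=1}^r(1-y_a+y_aw),\qquad
\Phi:=(1-w)^{g-1-\deg M}\Big(1+\frac{w\varphi'}{\varphi}\Big)^{g}\prod_{a=1}^r\Big(1+\frac{y_aw}{1-y_a}\Big)^{d_a+1-g},
$$
where $\varphi'=\partial\varphi/\partial w$. We write $[w^n]$ for the coefficient of $w^n$. Put
$$
\chi_n:=\sum_{\ell_1,\ldots,\ell_r\geq0}\chi\big(C_n,S^{\ell_1}E_{n,L_1}\otimes\cdots\otimes S^{\ell_r}E_{n,L_r}\otimes T_n(M)\big)\,y_1^{\ell_1}\cdots y_r^{\ell_r},
$$
and let $\mathsf H_n$ be the same series with $h^0$ in place of $\chi$.

\begin{theorem}\label{thm:series}
We always have $\chi_n=[w^n]\,\Phi\varphi^{-n}$. If $d:=\min_ad_a$ satisfies (\ref{eq:hyp}), then
$$
\mathsf H_{k+1}=[w^{k+1}]\ \frac{\Phi}{\varphi^{k+1}(1-w\varphi)^{h^1(M)}}.
$$
When all $L_a$ equal $L$ and $\lambda$ has at most $r$ rows, $h^0(S^\lambda E_{k+1,L}\otimes T_{k+1}(M))$ is the coefficient of the Schur polynomial $s_\lambda(y_1,\ldots,y_r)$ in this series.
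\end{theorem}

\begin{proof}
Let $x$ be the class of $T_n(\sO_C(o))$ for a point $o\in C$, and let $\theta$ be the pullback of the theta class of the Jacobian. We use the standard formulas (see \cite[Chapters VII and VIII]{ACGH})
\begin{equation}\label{eq:ch}
\ch E_{n,L_a}=(d_a+1-g)-(d_a+1-g-n-\theta)e^{-x},\qquad\int_{C_n}\frac{x^{n-i}\theta^i}{i!}=\binom gi,
\end{equation}
together with $\Omega_{C_n}=E_{n,\omega_C}$. Put $z:=e^{-x}$ and $w:=1-z$. Then $\ch T_n(M)=z^{-\deg M}$, and
\begin{align*}
\sum_{\ell\geq0}\ch(S^\ell E_{n,L_a})y_a^\ell&=\frac{(1-y_az)^{d_a+1-g-n}}{(1-y_a)^{d_a+1-g}}\exp\Big(\frac{\theta y_az}{1-y_az}\Big),\\
\td(C_n)&=\Big(\frac xw\Big)^{n+1-g}\exp\Big(\theta\Big(\frac zw-\frac1x\Big)\Big).
\end{align*}
For power series $f$ and $\gamma$ in $x$, formula (\ref{eq:ch}) gives $\int fe^{\theta\gamma}=[x^n]\,f(1+x\gamma)^g$. In our case $1+x\gamma=(xz/w)(1+w\varphi'/\varphi)$. So Hirzebruch--Riemann--Roch yields
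$$
\chi_n=\operatorname*{Res}_{x=0}\frac{\Phi\varphi^{-n}\,z\,dx}{w^{n+1}}=[w^n]\,\Phi\varphi^{-n},
$$
since $dw=z\,dx$.

Assume (\ref{eq:hyp}). By Theorem \ref{thm:main}, we have $\chi_n=\sum_i(-1)^i\binom hi\mathsf H_{n-i}$ for $n\leq k+1$. That is,
$$
\sum_n\mathsf H_nq^n\equiv(1-q)^{-h}\sum_n\chi_nq^n\pmod{q^{k+2}}.
$$
As $\chi_{n-i}=[w^n]\,(w\varphi)^i\Phi\varphi^{-n}$, we obtain the formula for $\mathsf H_{k+1}$. The last assertion is Cauchy's formula.
\end{proof}

\begin{example}\label{ex:hilbert}
Let $V$ be $(2g+2k+1)$-positive of rank $r$. Replacing $V$ by the sum of the quotients of its filtration does not change $\chi(S^\ell E_{n,V})$. By Corollary \ref{cor:schur}, it does not change $h^0(S^\ell E_{k+1,V})$ either. Setting all $y_a=y$ and $t:=y/(1-y)$, we find that the Hilbert series of $\Sigma_k(V)$ is
$$
\frac{1}{(1-y)^{r(k+1)}}\ [w^{k+1}]\ \frac{(1-w)^{g-1}(1+tw)^{\deg V-r(g+k)-g}\,(1+(r+1)tw)^g}{\big(1-w(1-y+yw)^r\big)^g}.
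$$
For a line bundle $L$, this becomes
$$
\sum_{\ell\geq0}h^0(\sO_{\Sigma_k(L)}(\ell))y^\ell=\frac1{(1-y)^{k+1}}\ [w^{k+1}]\ \frac{(1+tw)^{\deg L-2g-k}(1+2tw)^g}{(1-w)(1+yw)^g}.
$$
For instance, $g=2$, $k=1$ and $\deg L=7$ give $(1+2y+3y^2+4y^3+3y^4)/(1-y)^4$.
\end{example}

\begin{remark}\label{rem:quot}
Let $V$ be any vector bundle of rank $r$. The scheme $\Quot_n(V)$ of quotients $V\to Q$ of length $n$ is nonsingular and irreducible, and it carries a bundle $\sO^{[n]}$ with fibers $H^0(Q)$. Since $Q$ is annihilated by its Fitting ideal, $\sO^{[n]}$ is a quotient of the pullback of $E_{n,V}$. The resulting morphism $\nP(\sO^{[n]})\to\nP(E_{n,V})$ is birational: a general point of the target gives nonzero functionals on $n$ distinct fibers of $V$, and these determine $Q$. Both varieties are nonsingular, so
$$
H^i(\Quot_n(V),S^\ell\sO^{[n]})=H^i(C_n,S^\ell E_{n,V}).
$$
Applying the Lagrange--B\"urmann formula to Theorem \ref{thm:series}, with $q=w(1-y+yw)^r$ and $t=y/(1-y)$, we get
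$$
\sum_{n,\ell}\chi(\Quot_n(V),S^\ell\sO^{[n]})q^ny^\ell=\Big(\frac{1+tw}{(1-w)(1+(r+1)tw)}\Big)^{\chi(\sO_C)}(1+tw)^{\chi(V)}.
$$
The second factor was found by Oprea and Sinha \cite[Section 1]{OS}. The first gives their series $\mathsf A$, for which they had no closed form.
\end{remark}

\section{Tangent cones of secant varieties of scrolls}\label{sec:cones}

\noindent We now apply Theorem \ref{thm:main} to the singularities of $\Sigma_k=\Sigma_k(V)$, following the strategy of \cite[Section 3]{ENP2}. Throughout this section, $V$ is a $(2g+2k+1)$-positive vector bundle of rank $r$, and $W:=H^0(V)$. It is convenient to work with the affine cone $\widehat\Sigma_k\subseteq W^*$ and with the total space of $E_{k+1,V}^*$,
$$
\widehat B:=\{(\eta,x)\in C_{k+1}\times W^*\mid x\text{ vanishes on }H^0(V(-\eta))\}.
$$
The latter is nonsingular of dimension $(r+1)(k+1)$. The projection $\beta\colon\widehat B\to\widehat\Sigma_k$ is proper, and $\beta_*\sO_{\widehat B}=\sO_{\widehat\Sigma_k}$ by Corollary \ref{cor:normal}.

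\medskip

Fix a point of $\Sigma_m\setminus\Sigma_{m-1}$ with $0\leq m\leq k$, and represent it by $x\in W^*$. For effective divisors $\eta,\eta'$ of degree at most $k+1$, applying (\ref{eq:nonspecial}) to $\max(\eta,\eta')$ gives
$$
H^0(V(-\eta))+H^0(V(-\eta'))=H^0(V(-\min(\eta,\eta'))).
$$
Hence there is a unique $\xi\in C_{m+1}$ such that, for $\deg\eta\leq k+1$, the functional $x$ vanishes on $H^0(V(-\eta))$ exactly when $\eta\geq\xi$. Regard $x$ as a functional on $H^0(V|_\xi)$. It defines a map of sheaves
$$
V\longrightarrow\operatorname{Hom}_\Bbbk(\sO_\xi,\Bbbk),\qquad v\longmapsto\big(f\mapsto x(fv)\big).
$$
The submodules of the target are the $\operatorname{Hom}_\Bbbk(\sO_{\xi'},\Bbbk)$ with $\xi'\leq\xi$. So the map is surjective, by the minimality of $\xi$. Let $V_x$ be its kernel, which has colength $m+1$ in $V$, and put
$$
V':=V_x(-\xi).
$$
Since $V(-2\xi)\subseteq V'$, the bundle $V'$ is $(2g+2(k-m-1)+1)$-positive. Choose a splitting $W=U\oplus H^0(V')$. Then $\dim U=(r+1)(m+1)$.

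The next lemma extends \cite[Proposition 3.13]{ENP1} to higher rank.

\begin{lemma}\label{lem:fiber}
The scheme-theoretic fiber $F:=\beta^{-1}(x)$ is isomorphic to $C_{k-m}$, and
$$
N^*_{F/\widehat B}\cong(U\otimes\sO_F)\oplus E_{k-m,V'}.
$$
The map $W\otimes\sO_F\to N^*_{F/\widehat B}$ induced by $\beta$ is the identity on $U$ and evaluation on $H^0(V')$.
\end{lemma}

\begin{proof}
The reduced fiber consists of the points $(\eta,x)$ with $\eta=\xi+\zeta$ and $\zeta\in C_{k-m}$, so it is isomorphic to $C_{k-m}$. Let $s\in W$, viewed as a linear function on $W^*$. We claim that the differential of $\beta^*s$ vanishes at $(\eta,x)$ if and only if $s\in H^0(V_x(-\eta))$.

Vanishing along the fiber of $\widehat B\to C_{k+1}$ means that $s\in H^0(V(-\eta))$. In that case write $s=fv$ near $\eta$, where $f$ is an equation of $\eta$. A tangent vector to $C_{k+1}$ at $\eta$ is a divisor $f=\epsilon f_1$ over $\Bbbk[\epsilon]/(\epsilon^2)$, with $f_1\in\sO_\eta$ arbitrary. The restriction of $s$ to this divisor is $\epsilon f_1v$. So the derivative of $\beta^*s$ along any lift of the tangent vector is $x(f_1v)$. It vanishes for all $f_1$ precisely when $v$ lies in $V_x$. This proves the claim.

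We have $V_x(-\eta)=V'(-\zeta)$, and $H^1(V'(-\zeta))=0$ by (\ref{eq:nonspecial}). By the claim, $d\beta$ has rank $r(k+1)+m+1$ at every point of $F$. So all tangent spaces of $F$ have dimension $k-m$, and $F$ is nonsingular. The ideal of $F$ is generated by the functions $\beta^*s-x(s)$, so $W\otimes\sO_F\to N^*_{F/\widehat B}$ is surjective. Its kernel is the subbundle with fibers $H^0(V'(-\zeta))$, that is, the kernel of $H^0(V')\otimes\sO_F\to E_{k-m,V'}$.
\end{proof}

Let $\mf m$ be the maximal ideal of $\sO_{\widehat\Sigma_k,x}$. The ring $\gr_{\mf m}\sO_{\widehat\Sigma_k,x}$ is a quotient of $\Sym W$, and its $\Proj$ is the \emph{projective tangent cone} to $\Sigma_k$ at $[x]$, a subscheme of $\nP(W)$. We set $R_{-1}(V'):=\Bbbk$.

\begin{theorem}\label{thm:cone}
As quotients of $\Sym W$, we have
$$
\gr_{\mf m}\sO_{\widehat\Sigma_k,x}=\Sym U\otimes R_{k-m-1}(V').
$$
Thus the projective tangent cone to $\Sigma_k(V)$ at $[x]$ is, as a scheme, the cone over $\Sigma_{k-m-1}(V')\subseteq\nP H^0(V')$ with vertex $\nP(W/H^0(V'))$. It is projectively normal. Moreover, $\Sigma_m(V)$ is nonsingular at $[x]$, and the vertex is its projective tangent space there.
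\end{theorem}

\begin{proof}
Let $I_F$ be the ideal sheaf of $F$. By Lemma \ref{lem:fiber},
$$
\bigoplus_{\ell\geq0}H^0(I_F^\ell/I_F^{\ell+1})=\bigoplus_{\ell\geq0}H^0(F,S^\ell N^*_{F/\widehat B})=\Sym U\otimes R_{k-m-1}(V').
$$
The natural map from $\Sym W$ to this ring is surjective. This is clear if $m=k$, and it is Corollary \ref{cor:normal} for $V'$ if $m<k$.

Let $A$ be the completion of $\sO_{\widehat\Sigma_k,x}$, and write $\mf m$ for its maximal ideal as well. The theorem on formal functions gives $A=\varprojlim H^0(\sO_{\widehat B}/I_F^\ell)$. Let $J_\ell$ be the kernel of $A\to H^0(\sO_{\widehat B}/I_F^\ell)$. Then $\mf m^\ell\subseteq J_\ell$ and $\bigcap_\ell J_\ell=0$. The surjection above factors as
$$
S^\ell W\longrightarrow\mf m^\ell/\mf m^{\ell+1}\longrightarrow J_\ell/J_{\ell+1}\hookrightarrow H^0(I_F^\ell/I_F^{\ell+1}).
$$
So the last map is bijective, and $J_\ell=\mf m^\ell+J_{\ell+1}$. Iterating, we get $J_\ell=\mf m^\ell+J_{\ell'}$ for all $\ell'>\ell$. Since $A$ is complete, Chevalley's lemma gives $J_{\ell'}\subseteq\mf m^\ell$ for large $\ell'$. Hence $J_\ell=\mf m^\ell$, which proves the formula.

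The description of the cone and its projective normality follow from Corollary \ref{cor:normal}. The last assertion is the case $k=m$.
\end{proof}

\begin{remark}
For a line bundle $V=L$ we have $V'=L(-2\xi)$, and we recover \cite[Theorem 3.2 and Corollary 3.5]{ENP2}. In general, $\nP(V')$ is the projection of the scroll from a tangent space to $\Sigma_m$. The relation between tangent cones of secant varieties and such projections goes back to Ciliberto--Russo \cite[Theorem 3.1]{CR}. Since $\deg V'=\deg V-(r+1)(m+1)$, Example \ref{ex:hilbert} gives the Hilbert--Samuel function of $\Sigma_k(V)$ at every point. In particular, this function is constant along $\Sigma_m\setminus\Sigma_{m-1}$.
\end{remark}

\begin{remark}\label{rem:slope}
Let $\mu^-(V)$ be the least slope of a quotient bundle of $V$. If $\mu^-(V)>d+g-1$, then $V$ is $d$-positive. Indeed, Riemann--Roch gives a line subsheaf of degree $d$, and the quotient by its saturation satisfies the same slope condition. So Corollary \ref{cor:normal} and Theorem \ref{thm:cone} apply whenever $\mu^-(V)>3g+2k$. For $k=0$, Butler \cite{Butler} proved projective normality assuming only $\mu^-(V)>2g$. It is natural to ask whether $\mu^-(V)>2g+2k$ is enough for all $k$. Our proof does not give this, because Lemma \ref{lem:dim} uses the filtration.
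\end{remark}

\appendix
\section{Optimality of the degree bound}\label{sec:sharp}

\noindent The purpose of this appendix is to show that Theorem \ref{thm:main}(1) is false for $d=2g+2k-1$, even for symmetric powers with $M=\sO_C$.

\begin{theorem}\label{thm:sharp}
Assume that $g\geq1$ and that $C$ has gonality at most $k+1$. Put $\ell:=\max\{k+2,\,2k+2-g\}$. Then there is a line bundle $L$ of degree $2g+2k-1$ such that
$$
h^1(C_{k+1},S^\ell E_{k+1,L})>g\cdot h^0(C_k,S^\ell E_{k,L}).
$$
If $k\geq g$, then the condition on the gonality is automatic, and the inequality holds for every $L$ of this degree.
\end{theorem}

\begin{proof}
We use the notation of Section \ref{sec:cohomology} with $M=\sO_C$ and all $V_a=L$, where $\deg L=2g+2k-1$. Put
$$
n:=k+1,\qquad e:=2n-1,\qquad N:=g+\ell-1,\qquad b:=\ell-1-n,
$$
and $s:=N-e=\max\{g-k,0\}$. Note that $N=e$ whenever $b>0$.

By (\ref{eq:H}), $\sQ_n$ is an iterated extension of $\sO_X$ and the $S^nK_I'[j]$ with $j=|I|>n$. Lemma \ref{lem:bound} gives $H^p(S^nK_I'\otimes\bV)=0$ for $p>j+1$, so $H^2(\sQ_n\otimes\bV)=0$. The Leray spectral sequence then yields an exact sequence
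$$
0\longrightarrow H^1(X,\sQ_n\otimes\bV)^{\mf S_\ell}\longrightarrow H^1(S^\ell E_{k+1,L})\longrightarrow H^1(\sO_C)\otimes H^0(S^\ell E_{k,L})\longrightarrow0.
$$
We must show that the first term is nonzero.

\medskip

We begin by transferring it to $C_N$. Suppose that $n<j<\ell$, so that $b>0$. By (\ref{eq:H}), $S^{N'}K_I$ is zero unless $N'\leq g+j-1<e$, and then $Y_{N'}(L)=\emptyset$. In this case the proof of Lemma \ref{lem:bound} gives $H^p(S^nK_I'\otimes\bV)=0$ for $p>n$. So only $I=\{1,\ldots,\ell\}$ contributes, and its Koszul term carries the sign character. Omitting this $I$ from the notation, we get
$$
H^1(X,\sQ_n\otimes\bV)\cong H^{b+2}(X,\wedge^n\sH'\otimes\bV)\otimes\sgn.
$$
The sequence $0\to H^0(\omega_C)\otimes\sO_X\to\sH^*\to\sH'^*\to0$ gives a Koszul resolution of $\wedge^b\sH'^*$. Tensored with $\det\sH$, it reads
$$
0\to S^bH^0(\omega_C)\otimes\wedge^N\sH\to\cdots\to H^0(\omega_C)\otimes\wedge^{n+g+1}\sH\to\wedge^{n+g}\sH\to\wedge^n\sH'\to0.
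$$
By (\ref{eq:swap}), $\wedge^{N'}\sH\otimes\bV$ has no higher cohomology for $N'<e$. We apply (\ref{eq:swap}) to the leftmost term too, and note that $N+2b+2=\ell+s+N-g$. This gives
$$
H^1(X,\sQ_n\otimes\bV)\cong S^bH^0(\omega_C)\otimes H^{\ell+s+N-g}(C_N,\sR^{\otimes\ell})\otimes\sgn,
$$
where $\sR:=R\pr_{1,*}(L(-\sD))$.

\medskip

Next we push forward by the Abel--Jacobi map $u\colon C_N\to J:=\Pic^N(C)$. Fix $o\in C$, and let $X_o$ denote the divisor $\{\xi\mid o\in\xi\}$ on any symmetric product. Let $\mathscr P$ be the Poincar\'e bundle on $J\times C$ that is trivial on $J\times\{o\}$, and put $\sG:=R\pr_{1,*}(L\otimes\mathscr P^{-1})$. Then $\sR$ is the derived pullback of $\sG$ twisted by $\sO(-X_o)$. Recall that for any symmetric product of positive dimension, the N\'eron--Severi group is torsion-free and $\Pic^0$ is pulled back isomorphically from the Jacobian. So (\ref{eq:ch}) gives $\omega_{C_N}=u^*\Theta\otimes\sO(-\ell X_o)$ for a line bundle $\Theta$ representing the principal polarization.

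The map $u$ is surjective with general fiber $\nP^{N-g}$. By \cite[Theorem 2.1 and Proposition 7.6]{Kollar}, the sheaves $R^iu_*\omega_{C_N}$ are torsion-free and $R^{N-g}u_*\omega_{C_N}=\omega_J$. Hence $Ru_*\omega_{C_N}=\sO_J[g-N]$, and
$$
H^{\ell+s+N-g}(C_N,\sR^{\otimes\ell})=H^{\ell+s}(J,\sG^{\otimes\ell}\otimes\Theta^{-1}).
$$
Let $\sG^1$ be the first cohomology sheaf of $\sG$. It is supported on the image of
$$
v\colon C_s\longrightarrow J,\qquad z\longmapsto L\otimes\omega_C^{-1}(z),
$$
and so are all cohomology sheaves of $\sG^{\otimes\ell}$ of positive degree. Since $\ell+s>g$, only the top one contributes. As $\sG^1$ sits in odd degree, a second sign character appears and cancels the first. Thus
$$
H^1(X,\sQ_n\otimes\bV)^{\mf S_\ell}\cong S^bH^0(\omega_C)\otimes H^s(J,S^\ell\sG^1\otimes\Theta^{-1}).
$$

Finally we restrict to $C_s$. The sheaf $v^*\sG^1=R^1\pr_{1,*}(\omega_C(-\sD))\otimes\sO(X_o)$ surjects onto $\sO(X_o)$. As $s<g$, the map $v$ is birational onto its image. So the cokernel of $S^\ell\sG^1\to v_*\sO(\ell X_o)$ is supported in dimension less than $s$, and $R^iv_*\sO(\ell X_o)$ is supported in dimension less than $s-i$ for $i>0$. We obtain a surjection
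$$
H^s(J,S^\ell\sG^1\otimes\Theta^{-1})\longrightarrow H^s(C_s,\sO(\ell X_o)\otimes v^*\Theta^{-1})=H^0(C_s,\mathscr A)^*,
$$
where $\mathscr A:=\omega_{C_s}(-\ell X_o)\otimes v^*\Theta$. If $k\geq g$, then $C_s$ is a point, and the target is nonzero for every $L$.

If $k<g$, then $s=g-k$ and $\ell=k+2$, so $\mathscr A$ has class $2\theta-3x$ in the notation of (\ref{eq:ch}). Changing $L$ composes $v$ with an arbitrary translation and does not affect $\Theta$. Hence every line bundle of this class occurs as $\mathscr A$, and it suffices to find an effective one. Choose effective divisors $D_1$ and $D_2$ of degrees $k$ and $k+1$ with $h^0(D_2)\geq2$. Then $h^0(\omega_C(-D_i))\geq s$, so both line bundles $\det E_{s,\omega_C(-D_i)}$ are effective. By (\ref{eq:ch}) their classes are $\theta-x$ and $\theta-2x$, and their product is as required.
\end{proof}

\end{document}
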